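# Gribov copies and BRS charts, obstruction and construction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Obstruction – Singer's theorem says that a non-abelian gauge condition always has copies. We show how many. On a closed four-manifold, for a simple and simply connected gauge group and large $E$, every proper gauge condition has at least $cE$ copies on some orbit of action below $E$. The only exception is $SU(2)$ on manifolds with $b_2=0$, where we obtain $c\sqrt E$.

Construction – For every compact connected group we cover the orbits of action below $E$ by at most $C(1+E)$ charts free of copies. Outside the exceptional case, the least number of copies, the least number of charts and the least order of their overlaps therefore all grow linearly with the action. This fixes the size of the atlas needed to carry BRS invariance beyond perturbation theory.

## 1 Introduction

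Becchi's account of the BRS method [1] closes with a proposal for its use beyond perturbation theory. The Feynman rules see one chart of the space of gauge orbits. The functional integral should be extended to a whole atlas, overlaps included, and BRS invariance should survive at the price of a non-local gauge fixing. We determine how large this atlas has to be.

The question goes back to Gribov [2], who found that the usual gauge conditions have several solutions on one orbit. Singer [3], and Narasimhan and Ramadas [4], proved that no continuous condition avoids this. Becchi, Giusto and Imbimbo [5] later wrote a lattice measure obeying the Slavnov–Taylor identity, as a series whose $n$-th term lives on $n$-fold overlaps of patches. They noticed that the number of patches diverges in the continuum limit, and relied on paracompactness to keep the overlaps finite.

These results are qualitative. Singer's theorem gives the lower bound two, and paracompactness gives no numerical upper bound. It is not even evident that finitely many charts cover the fields of bounded action, since these can concentrate at arbitrarily small scales.

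Let us fix our terms. $M$ is a closed, connected, oriented Riemannian four-manifold, $G$ is a compact connected Lie group, and $P\to M$ is a principal $G$-bundle. We denote by $\mathcal A$ the affine space of connections of Sobolev class $H^2$. The group $\mathcal G$ consists of the $H^3$ gauge transformations equal to the identity at a point $x_0$. Thus, as in [5], rigid transformations are not gauge fixed and do not count as copies. The projection $\pi:\mathcal A\to\mathcal B=\mathcal A/\mathcal G$ is a principal bundle over a Hilbert manifold [6]. We set
$$S(A)=\int_M|F_A|^2 ,\qquad \mathcal B_E=\{[A]\in\mathcal B: S(A)<E\}.$$

A *chart* is an open subset of $\mathcal B$ with a continuous section of $\pi$. A *gauge condition* on $X\subset\mathcal B$ is a set $\mathcal C\subset\pi^{-1}(X)$ that meets every orbit of $X$ and for which $\pi:\mathcal C\to X$ is proper. The points of $\mathcal C$ on one orbit are its *copies*.

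With one copy per orbit, properness is the same as continuity of the section. In general it prevents copies from escaping while the orbit converges. Some such requirement is needed, since otherwise one could pick a point on each orbit arbitrarily. We assume neither locality nor smoothness, and copies may appear or merge.

We consider three numbers:

* $\nu(E)$, the least $m$ such that some gauge condition on $\mathcal B_E$ has at most $m$ copies on every orbit;
* $\mu(E)$, the least $m$ such that some cover of $\mathcal B_E$ by charts has no point in more than $m$ of them;
* $N(E)$, the least number of charts covering $\mathcal B_E$.

They satisfy
$$\nu(E)\le\mu(E)\le N(E).\tag{1}$$
Indeed, a cover by charts $(U_\alpha,\sigma_\alpha)$ has a locally finite closed shrinking $K_\alpha\subset U_\alpha$, and $\bigcup_\alpha\sigma_\alpha(K_\alpha)$ is a gauge condition.

Below, $c$, $C$ and $E_0$ are positive constants depending only on $M$, its metric, $G$ and $P$.

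**Theorem.**

1. *For every $G$ one has $N(E)\le C(1+E)$. Moreover $\mathcal B$ has a single atlas in which, for every $E$, at most $C(1+E)$ charts meet $\mathcal B_E$.*
2. *Let $G$ be simple and simply connected. If $\operatorname{rank}G\ge2$ or $b_2(M)>0$, then for $E\ge E_0$*
$$cE\le\nu(E)\le\mu(E)\le N(E)\le CE.\tag{2}$$
3. *If $G=SU(2)$ and $b_2(M)=0$, then $\nu(E)\ge c\sqrt E$ for $E\ge E_0$.*

In particular Eq. (2) holds for $SU(3)$ on every $M$, and for $SU(2)$ on the torus.

We first discuss the lower bounds, which come from the topology of families of localized fields. We then construct the atlas by Morse theory for a regularized action. We conclude with the meaning of the result for BRS invariance and with what remains open.

## 2 The unavoidable copies

The number $N(E)$ is a genus in the sense of Schwarz [7], who bounded such numbers from below by cup products. Together with the known cohomology of $\mathcal B$ [6], his bound already excludes a finite atlas of all of $\mathcal B$ in the standard cases. We need two further things: a bound for multivalued sections, and control of the action.

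Cup-length bounds are known for multivalued sections that carry continuously varying weights [8]. A gauge condition has no such weights, so we use the following version.

**Lemma 1.** *Let $q:T\to Y$ be a continuous map of a compact Hausdorff space onto a compact polyhedron, with at most $n$ points in each fibre. Let $\Bbbk$ be a field in which $n!$ is invertible. If $u\in H^{2k}(Y;\Bbbk)$, $k\ge1$, and $q^*u=0$ in sheaf cohomology, then $u^n=0$.*

*Proof.* Consider the exact sequence of sheaves
$$0\to\Bbbk_Y\to q_*\Bbbk_T\to\mathcal Q\to0 .\tag{3}$$
The map $q$ is proper with finite fibres. Hence the stalk of $q_*\Bbbk_T$ at $y$ is the space of functions on $q^{-1}(y)$, and $H^*(Y;q_*\Bbbk_T)=H^*(T;\Bbbk)$. The stalks of $\mathcal Q$ therefore have dimension at most $n-1$, and $u=\partial v$ for some $v\in H^{2k-1}(Y;\mathcal Q)$.

Since $v$ has odd degree, a permutation of the factors of $\mathcal Q^{\otimes n}$ multiplies $v^n\in H^*(Y;\mathcal Q^{\otimes n})$ by its sign. So $v^n$ is fixed by the antisymmetrizer. The antisymmetrizer vanishes on every stalk, and thus $v^n=0$.

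Eq. (3) stays exact when tensored with any sheaf of $\Bbbk$-vector spaces, and the connecting maps obey $\partial(v\cup w)=u\cup w$. Hence $v^{n-j}u^j=0$ implies $v^{n-j-1}u^{j+1}=0$. After $n$ steps we get $u^n=0$. ∎

This gives our criterion. Suppose that $\varphi:Y\to X\subset\mathcal B$ is continuous, with $Y$ a compact polyhedron, and that a class $u\in H^{2k}(\mathcal B;\Bbbk)$, $k\geq1$, satisfies
$$(\varphi^*u)^n\ne0,\qquad n!\ne0\ \text{in }\Bbbk.\tag{4}$$
*Then every gauge condition on $X$ has an orbit with more than $n$ copies.*

To see this, let $T=\{(y,A)\in Y\times\mathcal C:\varphi(y)=\pi(A)\}$. It is compact by properness and projects onto $Y$. The map $T\to\mathcal B$ factors through the contractible space $\mathcal A$, so $u$ vanishes on $T$. If no orbit had more than $n$ copies, Lemma 1 would contradict Eq. (4).

It remains to satisfy Eq. (4) with little action. We superpose localized fields, as in Taubes' gluing constructions [9]. The detection of cup powers by disjoint balls is familiar from the work of Gromov and Guth on widths [10].

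From now on in this section $G$ is simple and simply connected, so its bundles over $M$ are classified by an integer charge. A *family* is a $G$-bundle over $Y\times M$, trivialized over $Y\times\{x_0\}$, with connections on the slices depending continuously on $y$. If the slices have the charge of $P$, it defines a map $\varphi:Y\to\mathcal B$. The bundle is then the pull-back of the universal bundle $\mathbb P=(\mathcal A\times P)/\mathcal G$.

Given a smooth map $\theta:\mathbb S^3\to G$, we call *lump with profile $\theta$* the field
$$\chi(|x|)\,\theta^{-1}d\theta,\qquad\theta=\theta(x/|x|),\tag{5}$$
on the unit ball $D\subset\mathbb R^4$. Here $\chi$ is a fixed cutoff, equal to $0$ near $0$ and to $1$ near $1$. The lump is pure gauge near $\partial D$. It can therefore be glued into any ball where a given connection is trivial, and this changes the charge by the class of $\theta$ in $\pi_3G$.

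By conformal invariance its Euclidean action does not depend on the radius of the ball. For profiles in a compact set, each insertion thus costs a bounded action. We fix a smooth connection $A_0$ on $P$ that is trivial on a coordinate ball $D_0$ not containing $x_0$.

**Rank at least two.** The ring $H^*(BG;\mathbb Q)$ is polynomial on $\operatorname{rank}G$ generators, dual to the rational homotopy groups, and only one of them has degree four. So there are $l\ge3$, a class $\zeta\in H^{2l}(BG;\mathbb Q)$ and a bundle over $\mathbb S^{2l}$ on which $\zeta\neq0$.

Put $Z=\mathbb S^{2l-4}$. Compose the clutching map $\mathbb S^{2l-1}\to G$ of this bundle with a smooth map $Z\times\mathbb S^3\to\mathbb S^{2l-1}$ of degree one. We obtain profiles $\theta_z$, $z\in Z$, of charge zero. The associated bundle over $(Z\times D)/(Z\times\partial D)$ is pulled back from $\mathbb S^{2l}$ with degree one, so $\zeta$ does not vanish on it.

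Insert $n$ such lumps, with independent parameters, into disjoint balls in $D_0$. This gives a family over $Y=Z^n$ with action at most $C(1+n)$. Let $u=\zeta(\mathbb P)/[M]\in H^{2l-4}(\mathcal B;\mathbb Q)$ be the slant product. By excision the lumps contribute additively:
$$\varphi^*u=\lambda(z_1+\dots+z_n),\qquad(\varphi^*u)^n=n!\,\lambda^n z_1\cdots z_n\ne0 .\tag{6}$$
Here $\lambda\neq0$, and $z_i$ is the top class of the $i$-th factor. Hence $\nu(E)>n$ whenever $E>C(1+n)$.

**$SU(2)$ with $b_2>0$.** Now we let the lumps move along a surface. Choose integral classes $\alpha,z\in H_2(M)$ with $\alpha\cdot z\ne0$. Represent $2\alpha$ by a smooth map $\sigma:\Sigma\to M\setminus\{x_0\}$ of a closed connected oriented surface. The bundle $\sigma^*TM$ has $w_2=0$ and is therefore trivial. We fix an oriented orthonormal frame in it.

A moving lump has no preferred colour frame, so we need a covariant profile. We claim that for some $k\ne0$ there is a smooth map
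$$\Theta:\mathbb S^{11}\times\mathbb S^3\to SU(2),\qquad\Theta(eg,x)=g^{-1}\Theta(e,x)g,\qquad\deg\Theta(e,\cdot)=k,\tag{7}$$
where $SU(2)$ acts on $\mathbb S^{11}\subset\mathbb H^3$ from the right.

It suffices to find a section, of non-zero degree, of the associated bundle of groups over $\mathbb{HP}^2$ with fibre $\Omega^3SU(2)$. Start with degree one on the $0$-cell. The obstructions on the cells of dimension four and eight lie in the finite groups $\pi_6(\mathbb S^3)$ and $\pi_{10}(\mathbb S^3)$. Taking the pointwise $j$-th power of a section multiplies its obstruction by $j$. A suitable power therefore extends over each cell in turn, and smoothing gives Eq. (7).

Suppose that we have a smooth family $\mathcal P$ over a closed connected manifold $Y$. We construct one over $Y\times\Sigma$.

Cover $\Sigma$ by three open sets, each contractible in $\Sigma$. The bundle $(\mathrm{id}\times\sigma)^*\mathcal P$ is trivial over the product of $Y$ with each of them, since $\mathcal P$ is trivial over $Y\times\{x_0\}$. The three trivializations and a partition of unity give an equivariant map $\varepsilon$ from this bundle to $\mathbb S^{11}$.

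For $(y,t)\in Y\times\Sigma$, choose a frame $e$ at $(y,\sigma(t))$ and pass to the radial gauge about $\sigma(t)$. In this gauge the connection form is $O(|x|)$ with bounded derivatives, uniformly in $(y,t)$. Cut it off between the radii $r$ and $2r$, so that it vanishes for $|x|\le r$. The curvature stays bounded, and the action changes by $O(r^4)$, which is less than one for small $r$.

In the ball of radius $r$ insert the lump with profile $\Theta(\varepsilon(e),\cdot)$. By Eq. (7), a change of $e$ conjugates the whole construction by a constant, so the new family is well defined. Since $\mathbb S^{11}$ is compact, the maximal action has increased by at most a constant independent of $\mathcal P$.

The old and new bundles agree outside a tubular neighbourhood of $Y\times\operatorname{graph}\sigma$. Their second Chern classes thus differ by $\pm k$ times its Thom class. Consequently the class $c_2/z$ changes by $\pm2k(\alpha\cdot z)$ times the top class of $\Sigma$.

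Start from $A_0$ with $n|k|$ fixed lumps of unit charge, their sign chosen to compensate the charge that will be added. Repeat the construction $n$ times. We obtain a family over $\Sigma^n$, with the charge of $P$ and action at most $C(1+n)$. Eq. (6) holds for it with Donaldson's class $u=c_2(\mathbb P)/z$. This completes the lower bound in Eq. (2).

**$SU(2)$ on any $M$.** Here we use torsion classes, following the idea of Atiyah and Jones [11] of computing the Dirac index on configurations of instantons.

Let $p$ be an odd prime. Let $\mathrm{Conf}_p(D)$ be the space of $p$ distinct ordered points in the interior of $D$, on which $\mathbb Z_p$ acts cyclically. By a theorem of F. Cohen [12], the map
$$H^j(B\mathbb Z_p;\mathbb F_p)\to H^j(\mathrm{Conf}_p(D)/\mathbb Z_p;\mathbb F_p)$$
is injective for $j\le3(p-1)$. Let $L$ be the line bundle of the standard character of $\mathbb Z_p$. Then $w=c_1(L)^{p-1}$ is non-zero modulo $p$ on some compact subpolyhedron $Z$ of the quotient.

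Place identical, sufficiently small lumps of charge one at the $p$ points. The result depends only on the point of $Z$. Insert $p-1$ such clusters in disjoint balls in $D_0$, and restore the charge with $p(p-1)$ fixed opposite lumps. This gives a family over $Y=Z^{p-1}$ with action at most $Cp^2$.

Choose a spin$^c$ structure on $M$. The Dirac operators in the fundamental representation have an index in the representable $K$-theory of $\mathcal B$. Let $u\in H^{2p-2}(\mathcal B;\mathbb F_p)$ be its Newton class, that is, the sum of the $(p-1)$-th powers of its Chern roots. This class is additive under direct sums.

By the index theorem for families [13], the index over $Y$ is the $K$-theoretic integral over $M$ of the family's bundle. Each unit lump adds to that bundle a Bott generator supported at its position, whose integral is $\pm1$. A cluster therefore contributes, up to an overall sign, the permutation bundle $\bigoplus_{j=0}^{p-1}L^j$. Its Newton class is $\sum_j j^{p-1}w=-w$. Hence
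$$\varphi^*u=\pm(w_1+\dots+w_{p-1}).$$

The component of $(\varphi^*u)^{p-1}$ that has degree $2p-2$ in every factor is $(p-1)!\,w_1\cdots w_{p-1}\ne0$. Eq. (4) holds with $n=p-1$, so $\nu(E)\ge p$ for $E>Cp^2$. Bertrand's postulate gives part 3 of the Theorem.

## 3 The construction of the atlas

A principal bundle over an $n$-dimensional complex is covered by $n+1$ charts. We therefore want to show that the fields of action below $E$ have, in effect, dimension $O(E)$.

Gursky, Kelleher and Streets [14] bounded the Morse index of a Yang–Mills solution linearly by its action, using a Cwikel–Lieb–Rozenblum (CLR) inequality. Morse theory does not apply directly, however, because $S$ violates the Palais–Smale condition. We restore this condition with a higher covariant derivative term, of the kind introduced by Slavnov and by Lee and Zinn-Justin [15]. The essential point is to keep the index bound uniform in the regulator. For this purpose we put the new term under a logarithm:
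$$f=S+\kappa\log(1+\delta R),\qquad R(A)=1+\|F_A\|^2+\|\nabla_AF_A\|^2 .\tag{8}$$
The constant $\kappa>0$ will be fixed once and for all, while $\delta>0$ is arbitrary. Both $R$ and $f$ are smooth and gauge invariant on $\mathcal A$.

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_q$ for the $L^q$ norm, and $\|a\|_{(k)}^2=\sum_{j\le k}\|\nabla^ja\|^2$, with $\nabla=\nabla_A$. The symbol $\#$ denotes a pointwise bilinear product with bounded coefficients. The Kato and Sobolev inequalities give
$$\|t\|_4\le C\|t\|_{(1)},\qquad\|t\|_8\le C\|t\|_{(2)},\qquad\|F\|_4\le CR^{1/2},\tag{9}$$
with constants independent of $A$. We shall also use the expansions
$$F_{A+a}=F+d_Aa+\tfrac12[a\wedge a],\qquad
\nabla_{A+a}F_{A+a}=\nabla F+\nabla d_Aa+a\#F+a\#\nabla a+a\#a\#a.\tag{10}$$

Our basic elliptic estimate is
$$\|a\|_{(2)}^2\le C\left(\|\nabla d_Aa\|^2+R\,\|a\|_{(1)}^2\right)\qquad\text{if }d_A^*a=0.\tag{11}$$
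To prove it, commute derivatives and integrate by parts:
$$\|\nabla^2a\|^2\le\|\nabla^*\nabla a\|^2+C\int\left((1+|F|)|\nabla a|^2+(1+|F|^2)|a|^2\right).$$
The Weitzenböck formula gives $\nabla^*\nabla a=d_A^*d_Aa+\mathrm{Ric}\#a+F\#a$. By Eq. (9),
$$\|F\#a\|\le CR^{1/2}\|a\|_{(1)},\qquad\int|F||\nabla a|^2\le CR^{1/2}\|a\|_{(1)}\|a\|_{(2)}.$$
Absorbing $\|a\|_{(2)}$ into the left-hand side gives Eq. (11). The computation is made for smooth fields and extends by continuity.

We next need the CLR inequality for the covariant Laplacian. For completeness we include its proof by the method of Rumin and Frank [16].

**Lemma 2.** *For $0\le V\in L^2$, the form $\|a\|_{(1)}^2-\int V|a|^2$ on $\operatorname{ad}P$-valued one-forms has at most $C\|V\|^2$ negative directions, with $C$ independent of $A$.*

*Proof.* By approximation we may take $A$ smooth. Let $H=\nabla^*\nabla+1$. Its heat kernel is dominated by the scalar one [17], so $\operatorname{tr}e^{-tH}(x,x)\le Ct^{-2}$. Let $\Pi_\lambda$ be the spectral projector on $H\le\lambda$. From $\Pi_\lambda H^{-1}\le e\int_{1/\lambda}^\infty e^{-tH}dt$ we get
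$$\operatorname{tr}(\Pi_\lambda H^{-1})(x,x)\le K\lambda,$$
with $K$ independent of $A$.

Let $a_1,\dots,a_n$ be orthonormal for $\|\cdot\|_{(1)}$ and span a negative subspace. Put $\rho=\sum_j|a_j|^2$. Bessel's inequality gives $\sum_j|\Pi_\lambda a_j(x)|^2\le K\lambda$, and therefore
$$n=\int_0^\infty\! d\lambda\int\sum_j|(1-\Pi_\lambda)a_j|^2\ \ge\int\!\int_0^\infty\!\left(\sqrt\rho-\sqrt{K\lambda}\right)_+^2d\lambda=\frac{\|\rho\|^2}{6K}.$$
Hence $n\le\int V\rho\le\|V\|(6Kn)^{1/2}$, that is, $n\le6K\|V\|^2$. ∎

**Lemma 3.** *One can fix $\kappa$ so that the following holds for every $\delta$. At each critical point $[A]$ of $f$ on $\mathcal B$, the Hessian is coercive on a closed subspace of codimension at most $C(1+S(A))$, with $C$ independent of $\delta$.*

*Proof.* Put $\tau=\kappa\delta/(1+\delta R)$. Then
$$f''(a,a)=S''(a,a)+\tau R''(a,a)-\kappa^{-1}\tau^2(R'a)^2,\qquad\tau R\le\kappa.\tag{12}$$
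The last inequality is the reason for the logarithm.

Let $d_A^*a=0$. Eq. (10) gives
$$S''(a,a)=2\|d_Aa\|^2+2\langle F,[a\wedge a]\rangle,$$
$$R''(a,a)=S''(a,a)+2\|\nabla d_Aa+a\#F\|^2+\langle\nabla F,a\#\nabla a\rangle .$$
By the Weitzenböck formula,
$$S''(a,a)\ge2\|a\|_{(1)}^2-\int V|a|^2,\qquad V=C(1+|F|).$$
By Eq. (9), and then by Eq. (11),
$$R''(a,a)\ge\|\nabla d_Aa\|^2-CR\|a\|_{(1)}^2-CR^{1/2}\|a\|_{(1)}\|a\|_{(2)}\ge c\|a\|_{(2)}^2-C_1R\|a\|_{(1)}^2 .$$
We fix $\kappa=1/C_1$. If also $R'a=0$, Eq. (12) yields
$$f''(a,a)\ge c\tau\|a\|_{(2)}^2+\Big(\|a\|_{(1)}^2-\int V|a|^2\Big).$$
By Lemma 2 the bracket is non-negative once $a$ is orthogonal to at most $C(1+S(A))$ eigenvectors.

Finally, the $H^2$ one-forms split as $\ker d_A^*\oplus d_AH^3$. So $\ker d_A^*$ embeds in $T_{[A]}\mathcal B$ with codimension at most $\dim G$, and the lemma follows. ∎

We give $\mathcal A$ the gauge invariant Riemannian metric $\|\cdot\|_{(2)}$, and $\mathcal B$ the quotient metric.

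**Lemma 4.** *$\mathcal B$ is complete, and for each $\delta$ the function $f$ satisfies the Palais–Smale condition on it.*

*Proof.* Expand $\nabla_{A+b}^2a$ and use Eq. (9). This shows that the norms at $A$ and at $A+b$ agree within a factor two when $\|b\|_{(2)}\le\epsilon_0$, with $\epsilon_0$ independent of $A$. Thus on metric balls of a fixed radius the distance is comparable to a Hilbert norm, and $\mathcal A$ is complete. Paths in $\mathcal B$ lift horizontally with the same length, so $\mathcal B$ is complete too.

Now let $f(A_j)$ be bounded and $\|f'(A_j)\|\to0$. Then $R(A_j)$ and $\|F_{A_j}\|_4$ are bounded, and $\tau_j$ is bounded above and away from zero. We use two results of Uhlenbeck's theory [18], in which the gauge transformations are of class $W^{2,4}$ and need not be based.

* A sequence with curvature bounded in $L^4$ has a subsequence that, after gauge transformations, converges weakly in $W^{1,4}$ to a connection $\hat A$. It then converges strongly in $L^8$.
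* A connection in a $W^{1,4}$-bounded set that is close enough to $\hat A$ in $L^8$ can be transformed so that $d_{\hat A}^*(A-\hat A)=0$. The $W^{1,4}$ and $L^8$ norms of $A-\hat A$ grow at most by a constant factor.

We apply both, discarding finitely many terms. By one further transformation, common to $\hat A$ and all the $A_j$, we restore the first term $A_1$ to its original $H^2$ form. The differences $b_j=A_j-A_1$ are bounded in $W^{1,4}$ and obey
$$d_{A_1}b_j=F_{A_j}-F_{A_1}-\tfrac12[b_j\wedge b_j],\qquad d_{A_1}^*b_j=(A_1-\hat A)\#b_j .$$
The right-hand sides are bounded in $H^1$, because $R(A_j)$ is bounded and multiplication maps $W^{1,4}\times W^{1,4}$ to $H^1$. For the same reason we may replace $A_1$ on the left by a smooth connection. Elliptic regularity then bounds $b_j$ in $H^2$.

The transformations used thus relate $H^2$ connections, and the equation $dg=gA'-Ag$ shows that they belong to $H^3$. Moreover $\hat A\in H^2$. The forms $a_j=A_j-\hat A$ tend to zero weakly in $H^2$, and strongly in $H^1$ and $L^6$.

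Since the $a_j$ are bounded in $H^2$, we have $f'(A_j)a_j\to0$. Use Eq. (10) about $\hat A$. The terms $a_j\#F$, $a_j\#\nabla a_j$ and $a_j\#a_j\#a_j$ tend to zero in $L^2$, while $\nabla d_{\hat A}a_j$ tends to zero weakly. Also $S'(A_j)a_j\to0$. Hence
$$f'(A_j)a_j=2\tau_j\|\nabla d_{\hat A}a_j\|^2+o(1).$$
By Eq. (11), $a_j\to0$ in $H^2$.

Along a subsequence, the values at $x_0$ of the gauge transformations converge in $G$. Correcting them by a convergent sequence of smooth gauge transformations, we get convergence in $\mathcal B$. ∎

We can now apply Morse theory. We use two standard results for a smooth function that is bounded below and satisfies the Palais–Smale condition on a complete Hilbert manifold.

* (Marino and Prodi [19].) Suppose that the critical points below a given level have Fredholm Hessians. Then they can be made non-degenerate by an arbitrarily $C^2$-small perturbation, supported near them, which preserves the Palais–Smale condition.
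* (Palais [20].) Suppose that the critical points below a regular level are non-degenerate and have index at most $n$. Then the sublevel set has the homotopy type of a finite complex of dimension at most $n$.

By Lemma 4 the critical set of $f$ in $\{f\le E+4\}$ is compact. Since $S\le f$, Lemma 3 shows that its Hessians are coercive in codimension at most $n=\lfloor C(1+E)\rfloor$. In particular they are Fredholm. Coercivity is an open condition, so the nearby critical points of a small perturbation have index at most $n$.

It follows that $\{f<E+1\}$ lies in a subset of $\mathcal B$ with the homotopy type of a finite simplicial complex of dimension at most $n$. *The number $n$ does not depend on $\delta$.*

Such a complex is covered by $n+1$ open sets, each a disjoint union of contractible sets. For the $i$-th set, take the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. By homotopy invariance of principal bundles, $\{f<E+1\}$ is covered by $n+1$ charts.

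It remains to remove the regulator. For each integer $j\ge1$, the open set
$$W_j=\{S<E,\ j-1<R<j+1\}$$
lies in $\{f<E+1\}$ if $\delta$ is small enough. So $W_j$ is a union of $n+1$ charts $U_{j,0},\dots,U_{j,n}$.

The $W_j$ cover $\mathcal B_E$, and those with $j$ of the same parity are disjoint. A disjoint union of charts is a chart. Taking, for each $i$, the union of the $U_{j,i}$ over even $j$ and the union over odd $j$, we get
$$N(E)\le2(n+1)\le C(1+E).\tag{13}$$

For the global atlas, consider the shells $\{S<2\}$ and $\{2^{j-1}<S<2^{j+1}\}$, $j\ge1$. By Eq. (13), the $j$-th shell is a union of at most $C2^j$ charts. Summing a geometric series, at most $C(1+E)$ of all these charts meet $\mathcal B_E$. This proves part 1 and, with Eq. (1) and Section 2, completes the proof of the Theorem.

The obstruction does not require strong fields. Take a flat cubic torus of side $\ell$, the trivial bundle, and a simple, simply connected $G$ of rank at least two. Let $X$ be the set of orbits with $|F|\le\beta$ everywhere.

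The lumps leading to Eq. (6) obey this bound when their radius is $C\beta^{-1/2}$. For large $\beta\ell^2$ the torus holds $c\beta^2\ell^4$ of them. On the other hand $S\le\beta^2\ell^4$ on $X$, and $S$ is scale invariant, so Eq. (13) applies with the constant of the unit torus. Hence, for $\beta\ell^2$ large, the optimal numbers of copies and of charts on $X$ both lie between
$$c\,\beta^2\ell^4\quad\text{and}\quad C\,\beta^2\ell^4 ,\tag{14}$$
with constants depending only on $G$. However small the field strength, both numbers grow in proportion to the volume.

## 4 Conclusions

On each chart a field can be written uniquely as $A=h_\alpha(A)\cdot\sigma_\alpha(\pi A)$, with $h_\alpha(A)\in\mathcal G$. The non-local condition $h_\alpha(A)=1$ has exactly one solution on each orbit of the chart. For a smooth section its Faddeev–Popov operator is the identity, so there is no horizon. A partition of unity on $\mathcal B$ is gauge invariant and hence BRS invariant. At a formal level, the Faddeev–Popov weights of the charts, summed with such a partition, give a BRS invariant gauge fixing of the kind proposed in [1].

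What we have proved is the size of this construction. The charts can be ordered so that the $n$-th contains only fields of action at least $n/C-1$. Under the hypotheses of Eq. (2), the overlaps at action $E$ need not exceed order $CE$, and no choice of charts keeps them below order $cE$. This gives a sharp form, up to constants, to the question about overlaps raised in [5]. Allowing copies does not help, since every proper gauge condition has a number of them at least of the same order.

Our results concern the space of fields of finite action. We have not constructed a continuum functional measure, and we make no claim about non-perturbative unitarity. Nor do we claim that the charts are invariant under rigid gauge transformations or isometries.

One case of the counting problem remains open. For $SU(2)$ on a manifold with $b_2=0$, such as the four-sphere, we have only $c\sqrt E\le\nu(E)\le N(E)\le CE$ for large $E$. The rational classes used for the linear bound are absent there, and we do not know the true order of growth.
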